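\documentclass[12pt,a4paper,leqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CH}{\mathbb{H}^+}
\newcommand{\EH}{\mathcal{H}}
\newcommand{\tH}{\tilde{\mathcal{H}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\skp}[1]{\langle #1\rangle}

\title{A short proof of spectral stability for small shock profiles of hyperbolically regularized conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B\"arlin's theorem \cite{B24} that small shock profiles of hyperbolically regularized systems of conservation laws are spectrally stable: on a neighbourhood of the closed right half plane the Evans function vanishes only at the origin, and there to first order. The proof rests on one explicit Hermitian form, independent of the spectral parameter, which increases strictly along the non-trivial solutions of the integrated eigenvalue problem. It uses no singular perturbation theory, no division into spectral regimes and no comparison with Burgers' equation. Only the characteristic speed of the shock's own family has to be simple.
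\end{abstract}

\section{Introduction}
Fix a state $v^*$ in an open set $\mathcal V\subset\RR^n$ and an index $k\in\{1,\dots,n\}$. This note concerns the system
\begin{equation}\label{system}
g(v)_t+f(v)_x=B(v_{xx}-v_{tt}),
\end{equation}
where $f,g:\mathcal V\to\RR^n$ are smooth and $B\in\RR^{n\times n}$ is constant. Writing $\mu_1\le\dots\le\mu_n$ for the eigenvalues of $Df$ relative to $Dg$ near $v^*$, we assume:
\begin{itemize}
\item[A1] $B$, $Df(v)$, $Dg(v)$ are symmetric for all $v$, and $B>0$, $Dg(v^*)>0$;
\item[A2] $s^*:=\mu_k(v^*)$ is simple, with an eigenvector $r$;
\item[A3] $D\mu_k(v^*)r\neq0$;
\item[A4] $Dg(v^*)\pm Df(v^*)>0$.
\end{itemize}
These are the hypotheses of \cite{B24}, except that all $\mu_j(v^*)$ are required to be simple there. A3 is genuine nonlinearity. A4 is the sub-characteristic condition and implies $|s^*|<1$. The system is a model for the causal relativistic fluid dynamics of \cite{FT14}.

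Passing to the variable $B^{1/2}v$ and multiplying \eqref{system} by $B^{-1/2}$ preserves A1--A4, so we take $B=I$. We normalize $r$ by $|r|=1$ and $D\mu_k(v^*)r<0$. For $|s|<1$ put
\[
\gamma=(1-s^2)^{-1/2},\qquad f_s=\gamma(f-sg),\qquad g_s=\gamma(g-sf).
\]
The Lorentz boost of speed $s$ turns \eqref{system} into $g_s(v)_t+f_s(v)_x=v_{xx}-v_{tt}$.

\begin{defi}
A \emph{$k$-shock} is a triple $(v^-,v^+,s)$ with $f_s(v^-)=f_s(v^+)$ and
\begin{equation}\label{lax}
\mu_k(v^+)<s<\mu_k(v^-),\qquad \mu_i(v^\pm)<s<\mu_j(v^\pm)\quad\text{for } i<k<j.
\end{equation}
A \emph{profile} for it is a solution of
\begin{equation}\label{profile}
\phi'=f_s(\phi)-f_s(v^-),\qquad \phi(\pm\infty)=v^\pm .
\end{equation}
We call a profile of a $k$-shock \emph{$\delta$-small} if $|\phi(x)-v^*|\le\delta$ for all $x$.
\end{defi}

Small profiles arise from the construction of Majda and Pego \cite{MP85}. The profiles $\phi_\varepsilon$ studied in \cite{B24} are $O(\varepsilon)$-small by their definition, and we use nothing else about them. By \eqref{lax} and \eqref{profile}, a $\delta$-small profile satisfies
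\begin{equation}\label{small}
|s-s^*|+\sup|\phi'|=O(\delta).
\end{equation}

Let $F=Df_s(v)$ and $G=Dg_s(v)$. We regard these symmetric matrices as functions of $(v,s)$ or, along a profile, of $x$. Their values at $(v^*,s^*)$ are $F_*,G_*$, and those at $(v^\pm,s)$ are $F^\pm,G^\pm$. The derivative with respect to $v$ in the direction $r$ is $\partial_r$, and $\skp{\cdot,\cdot}$ is the standard Hermitian product.

\begin{lem}\label{lembasic}
\begin{itemize}
\item[(i)] Near $(v^*,s^*)$ the matrices $G\pm F$ and $G$ are positive definite. At $(v^*,s^*)$ we have $\ker F=\RR r$ and $\skp{(\partial_rF)r,r}<0$.
\item[(ii)] For a small profile, $F^\pm$ are invertible, $F^+$ has exactly $n-k$ positive and $F^-$ exactly $k-1$ negative eigenvalues, and $\phi(x)\to v^\pm$ exponentially as $x\to\pm\infty$.
\end{itemize}
\end{lem}
\begin{proof}
Positivity follows from $G\pm F=\gamma(1\mp s)(Dg\pm Df)$, and the kernel is given by A2. Let $r_k(v)$ be a smooth $k$-th eigenvector with $r_k(v^*)=r$. Differentiating $\skp{(Df-\mu_kDg)r_k,r_k}=0$ at $v^*$ gives
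\[
\skp{(\partial_rF)r,r}=\gamma\,(D\mu_k\,r)\,\skp{Dg\,r,r}<0 .
\]
Since $F$ is congruent to $\operatorname{diag}(\mu_j-s)$, the eigenvalue counts follow from \eqref{lax}. In particular $v^\pm$ are hyperbolic rest points of \eqref{profile}, so the convergence is exponential.
\end{proof}

\begin{lem}\label{lemdirection}
The derivative $\phi'$ never vanishes, and $\phi'/|\phi'|\to r$ as $\delta\to0$, uniformly in $x$ and over all $\delta$-small profiles.
\end{lem}
\begin{proof}
The function $y=\phi'$ is a non-trivial solution of $y'=Fy$, so it has no zero. It tends to $0$ at $\pm\infty$. Let $y_+$ and $y_-$ be its orthogonal projections to the positive and negative spectral subspaces of $F_*$, and let $\lambda>0$ bound the moduli of the non-zero eigenvalues of $F_*$ from below. Given $\sigma\in(0,1)$, take $\delta$ so small that $|F-F_*|\le\lambda\sigma^2/2$ along $\phi$. Then $h=|y_+|^2-\sigma^2|y-y_+|^2$ satisfies
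\[
\tfrac12h'\ge\lambda|y_+|^2-\tfrac12\lambda\sigma^2|y|^2 .
\]
Where $h>0$ we have $\sigma^2|y|^2\le2|y_+|^2$, hence $h'\ge0$. As $h(+\infty)=0$, it follows that $h\le0$ everywhere, so $|y_+|\le\sigma|y|$. Reversing $x$ gives $|y_-|\le\sigma|y|$. For small $\sigma$, therefore, $y/|y|$ stays close to $r$ for all $x$ or close to $-r$ for all $x$. In the second case $\mu_k(\phi)$ would increase, contrary to \eqref{lax}.
\end{proof}

Linearizing the boosted system at $\phi$ and inserting $e^{\kappa t}p(x)$ leads to $p''=(Fp)'+\kappa(\kappa+G)p$. With $q=p'-Fp$ this reads
\begin{equation}\label{evp}
p'=Fp+q,\qquad q'=\kappa(\kappa+G)p .
\end{equation}

B\"arlin \cite{B24} analysed \eqref{evp} by the geometric method that Freist\"uhler and Szmolyan \cite{FS02} devised for viscous shocks; see also Plaza and Zumbrun \cite{PZ04}. He treats three ranges of $|\kappa|$ separately, follows the decaying subspaces through slow-fast flows on Grassmann manifolds, and reduces the innermost range to Burgers' equation. We know of no other proof of his theorem. For the role of spectral stability in the nonlinear theory of such systems in several space dimensions, see Sroczinski and Zumbrun \cite{SZ25}.

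Our proof belongs to the energy method. Integrated variables go back to Matsumura and Nishihara \cite{MN85} and Goodman \cite{G86}, and the idea of controlling the transverse fields by weights that vary along the profile is Goodman's. Spectral versions were given by Humpherys and Zumbrun \cite{HZ02} for viscous systems, by Humpherys \cite{H03} for the Jin--Xin model, and by Mascia and Zumbrun \cite{MZ09} for symmetric relaxation systems. The last two works are the closest in method. As explained in \cite{B24}, their results do not cover \eqref{system} for general $g$. The weights $(G\pm F)^{-1}$ used below are analogues of the kinetic entropies of BGK models \cite{Bo99}, and separating solution spaces by an indefinite Lyapunov form is classical \cite{C78}.

What we add is the form \eqref{defQ}. Its derivative is given by an exact identity in which $\operatorname{Im}\kappa$ does not appear, and it is positive pointwise in $x$. One inequality then gives consistent splitting, excludes eigenvalues of every size, and provides the transversality needed at $\kappa=0$. (For a recent energy proof of an Evans condition in gas dynamics, with a separate argument at zero frequency, see \cite{H26}.) The remaining steps are standard, and we include their proofs: the conjugation lemma of M\'etivier and Zumbrun \cite{MeZ05}, which refines the gap lemma \cite{GZ98,KS98}; one step of Kato's reduction process \cite{K95}, a tool also used in \cite{B24}; and the passage between integrated and unintegrated Evans functions, cf.\ \cite{ZH98,BHLZ17}.

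\section{Evans bundles and main theorem}
Let $\CH=\{\kappa\in\CC:\RE\kappa\ge0\}$. For $\kappa\in\CH\setminus\{0\}$, the \emph{Evans bundles} $\EH^\pm(\kappa)\subset\CC^{2n}$ consist of the values at $x=0$ of the solutions $(p,q)$ of \eqref{evp} that tend to zero as $x\to\pm\infty$; cf.\ \cite{AGJ90}. The following notion is the one used in \cite{B24}.

\begin{defi}
A profile is \emph{spectrally stable} if $\EH^\pm$ extend to holomorphic families of $n$-dimensional subspaces on a neighbourhood of $\CH$, and the \emph{Evans function} $\EE$, the determinant of holomorphic bases of $\EH^-$ and $\EH^+$, satisfies
\[
\EE(\kappa)\ne0\ \text{ for }\kappa\in\CH\setminus\{0\},\qquad \EE(0)=0,\qquad \EE'(0)\ne0 .
\]
\end{defi}
A change of bases multiplies $\EE$ by a holomorphic function without zeros, so the choice does not matter.

\begin{thm}\label{main}
Under A1--A4 there is $\delta>0$ such that every $\delta$-small profile of a $k$-shock is spectrally stable.
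\end{thm}
In particular, $\phi_\varepsilon$ is spectrally stable for all sufficiently small $\varepsilon>0$, which is the main theorem of \cite{B24}.

\section{A monotone Hermitian form}
For $\kappa\neq0$, the substitution $q=\kappa w$ transforms \eqref{evp} into the integrated system
\begin{equation}\label{int}
\eta'=\tA_\kappa\eta,\qquad \eta=\begin{pmatrix}p\\w\end{pmatrix},\qquad
\tA_\kappa=\begin{pmatrix}F&\kappa I\\ \kappa I+G&0\end{pmatrix}.
\end{equation}
We consider \eqref{int} for all $\kappa$, including $0$, and write $\tA^\pm_\kappa$ for the limits of $\tA_\kappa$ at $\pm\infty$. In the variables $a=w+p$ and $b=w-p$ the system is
\begin{equation}\label{ab}
a'=\kappa a+(G+F)p,\qquad b'=-\kappa b+(G-F)p,\qquad a-b=2p .
\end{equation}
With a constant $K>0$ to be chosen, define near $(v^*,s^*)$
\[
\theta=K\skp{v-v^*,r},\qquad T=I-\theta\,G^{-1}F,
\]
and
\begin{align*}
S_a&=T(G+F)^{-1}=(1+\theta)(G+F)^{-1}-\theta G^{-1},\\
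S_b&=T(G-F)^{-1}=(1-\theta)(G-F)^{-1}+\theta G^{-1}.
\end{align*}
The expressions on the right follow from $F=(G+F)-G=G-(G-F)$, and they show that $S_a$ and $S_b$ are symmetric. Our form is
\begin{equation}\label{defQ}
Q_v(\eta)=\skp{S_aa,a}-\skp{S_bb,b}.
\end{equation}

\begin{lem}\label{lemK}
For large $K$, the matrix $\partial_r(S_a-S_b)$ is positive definite at $(v^*,s^*)$.
\end{lem}
\begin{proof}
We have $S_a-S_b=\Delta+\theta N$ with
\[
\Delta=(G+F)^{-1}-(G-F)^{-1},\qquad N=(G+F)^{-1}+(G-F)^{-1}-2G^{-1}.
\]
From now on evaluate at $(v^*,s^*)$, where $\partial_r(S_a-S_b)=\partial_r\Delta+KN$. The symmetric matrix $X=G^{-1/2}FG^{-1/2}$ satisfies $I\pm X>0$, and
\[
N=2\,G^{-1/2}X^2(I-X^2)^{-1}G^{-1/2}.
\]
So $N\ge0$, with kernel spanned by $Gr$. Since $(G\pm F)^{-1}Gr=r$, Lemma \ref{lembasic}(i) gives
\[
\skp{(\partial_r\Delta)Gr,Gr}=-\skp{\partial_r(G+F)\,r,r}+\skp{\partial_r(G-F)\,r,r}=-2\skp{(\partial_rF)r,r}>0 .
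\]
Thus the form $\partial_r\Delta$ is positive on a neighbourhood of $\ker N$ in the unit sphere. On the rest of the sphere $N$ has a positive lower bound, so $KN$ dominates for large $K$.
\end{proof}
Fix such a $K$.

\begin{prop}\label{propQ}
There are $c,\delta>0$ such that for every $\delta$-small profile the following holds. The matrices $S_a,S_b$ are positive definite along $\phi$ and at $v^\pm$. For all $\kappa\in\CH$, every solution of \eqref{int} satisfies
\begin{equation}\label{mono}
\frac{d}{dx}Q_{\phi(x)}(\eta(x))\ge|p|^2+c\,|\phi'|\,|w|^2,
\end{equation}
and every solution of $\eta'=\tA^\pm_\kappa\eta$ satisfies $\frac{d}{dx}Q_{v^\pm}(\eta(x))\ge|p|^2$.
\end{prop}
\begin{proof}
Since $S_a(G+F)=S_b(G-F)=T$, equations \eqref{ab} give
\begin{equation}\label{identity}
\begin{aligned}
\frac{d}{dx}Q_\phi(\eta)={}&2\RE\kappa\,\big(\skp{S_aa,a}+\skp{S_bb,b}\big)+4\RE\skp{Tp,p}\\
&+\skp{S_a'a,a}-\skp{S_b'b,b}.
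\end{aligned}
\end{equation}
At $(v^*,s^*)$ we have $T=I$ and $S_a,S_b>0$. For small $\delta$, therefore, $S_a,S_b$ remain positive definite and the first line on the right is at least $2|p|^2$. This settles the limiting systems, for which the second line is absent.

By the chain rule, \eqref{small} and Lemmas \ref{lemdirection} and \ref{lemK}, there are $c,C>0$, independent of small $\delta$ and of the profile, such that
\[
S_a'-S_b'\ge2c|\phi'|I,\qquad |S_a'+S_b'|\le C|\phi'| .
\]
Hence the second line of \eqref{identity} equals
\begin{multline*}
\skp{(S_a'-S_b')w,w}+\skp{(S_a'-S_b')p,p}+2\RE\skp{(S_a'+S_b')p,w}\\
\ge|\phi'|\big(2c|w|^2-2C|p||w|\big)\ge|\phi'|\big(c|w|^2-C^2c^{-1}|p|^2\big).
\end{multline*}
By \eqref{small} we have $C^2c^{-1}|\phi'|\le1$ for small $\delta$, and \eqref{mono} follows.
\end{proof}

\section{Spectral stability: Proof of Theorem \ref{main}}
Take $\delta$ as in Proposition \ref{propQ} and fix a $\delta$-small profile. No further smallness is needed, and nothing below has to be uniform in the profile. Note that $Q$ is positive definite on $\{b=0\}$ and negative definite on $\{a=0\}$, and that both subspaces have dimension $n$.

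\subsection{End-states}
\begin{lem}\label{lemend}
For $\kappa\in\CH\setminus\{0\}$ the matrices $\tA^\pm_\kappa$ are hyperbolic, with stable and unstable subspaces of dimension $n$. The stable subspace $\Sigma^+(\kappa)$ of $\tA^+_\kappa$ and the unstable subspace $\Sigma^-(\kappa)$ of $\tA^-_\kappa$ extend holomorphically to a disc about each point of $\CH$. The space $\Sigma^+(0)$ contains the stable subspace of $\tA^+_0$, the space $\Sigma^-(0)$ contains the unstable subspace of $\tA_0^-$, and
\[
m^\pm:=\dim\big(\Sigma^\pm(0)\cap\{p=0\}\big)\quad\text{is given by}\quad m^+=n-k,\quad m^-=k-1 .
\]
\end{lem}
\begin{proof}
We drop the superscript $\pm$ on matrices. Let $\kappa\in\CH\setminus\{0\}$. Along a solution $e^{i\omega x}\eta_0$ of the limiting system with $\omega\in\RR$, the form $Q$ is constant. Proposition \ref{propQ} gives $p=0$, and then $\kappa w=p'-Fp=0$. So $\tA_\kappa$ is hyperbolic. By monotonicity, $Q\le0$ on its stable subspace and $Q\ge0$ on its unstable subspace. These meet $\{b=0\}$ and $\{a=0\}$, respectively, only in $0$. Their dimensions are thus at most $n$, hence equal to $n$. Riesz projections give holomorphy near $\kappa$.

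At $\kappa=0$ we have $\tA_0(p,w)=(Fp,Gp)$. This map has kernel $\{p=0\}$, and on the complement $\{w=GF^{-1}p\}$ it acts as $p\mapsto Fp$. For small $\kappa$ let $\Pi_\kappa$ be the Riesz projection of $\tA_\kappa$ for the eigenvalues near $0$, so that $\Pi_0(p,w)=(0,w-GF^{-1}p)$. As $\tA_0\Pi_0=\Pi_0\tA_0=0$, the matrix
\[
Z_\kappa=\tA_\kappa(I-\Pi_\kappa)+\kappa^{-1}\Pi_\kappa\tA_\kappa\Pi_\kappa
\]
is holomorphic near $0$, with $Z_0=\tA_0+\Pi_0(\partial_\kappa\tA_\kappa)\Pi_0$. Thus $Z_0$ agrees with $\tA_0$ on $\{w=GF^{-1}p\}$ and acts on $\{p=0\}$ as $w\mapsto-GF^{-1}w$. The matrix $GF^{-1}$ is similar to $G^{1/2}F^{-1}G^{1/2}$, so its eigenvalues are real and have the same signs as those of $F$.

Hence $Z_0$ is hyperbolic, and the stable and unstable subspaces of $Z_\kappa$ are holomorphic near $0$. For small real $\kappa>0$ they equal those of $\tA_\kappa$, because $Z_\kappa$ only rescales one invariant block by a positive factor. By the identity theorem the same holds for all small $\kappa\in\CH\setminus\{0\}$. This gives the extension to $0$. The assertions on $\Sigma^\pm(0)$ follow from the description of $Z_0$: the number $m^+$ counts the positive eigenvalues of $F^+$ and $m^-$ the negative eigenvalues of $F^-$, so Lemma \ref{lembasic}(ii) applies.
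\end{proof}

\subsection{Integrated bundles}
The next lemma is the conjugation lemma of \cite{MeZ05}.

\begin{lem}\label{lemconj}
For $\kappa$ in a disc about any $\kappa_0\in\CC$, system \eqref{int} has fundamental matrices $\Phi^\pm_\kappa(x)$, holomorphic in $\kappa$, with $\Phi^\pm_\kappa(x)e^{-x\tA^\pm_\kappa}\to I$ as $x\to\pm\infty$.
\end{lem}
\begin{proof}
Consider $+\infty$; the other end is symmetric. The difference $\Theta=\tA_\kappa-\tA^+_\kappa$ is independent of $\kappa$ and is $O(e^{-\alpha x})$ for some $\alpha>0$. Put $L_\kappa V=\tA^+_\kappa V-V\tA^+_\kappa$. Then $(I+V)e^{x\tA^+_\kappa}$ solves \eqref{int} if
\[
V'-L_{\kappa_0}V=(L_\kappa-L_{\kappa_0}+\Theta)V+\Theta .
\]
Choose $\beta\in(0,\alpha)$ such that $L_{\kappa_0}+\beta$ is hyperbolic, and work with continuous matrix functions on $[x_0,\infty)$ in the norm $\sup e^{\beta x}|V(x)|$. Convolution with the integrable Green's function of $\frac{d}{dx}-L_{\kappa_0}-\beta$, conjugated by $e^{\beta x}$, gives a right inverse $J$ of $\frac d{dx}-L_{\kappa_0}$ that is bounded independently of $x_0$. For large $x_0$ and $\kappa$ near $\kappa_0$, the map
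\[
V\mapsto J\big((L_\kappa-L_{\kappa_0}+\Theta)V+\Theta\big)
\]
is a uniform contraction. Its fixed point is holomorphic in $\kappa$ and tends to $0$ as $x\to\infty$. The resulting matrix solution of \eqref{int} is invertible for large $x$, so it continues to a fundamental matrix on $\RR$.
\end{proof}

On a small disc about each point of $\CH$, set
\[
\tH^\pm(\kappa)=\Phi^\pm_\kappa(0)\,\Sigma^\pm(\kappa).
\]
For $\kappa\in\CH\setminus\{0\}$ this is exactly the space of initial values of the solutions of \eqref{int} that decay at $\pm\infty$. If two of the discs overlap, their intersection is convex and meets $\{\RE\kappa>0\}$, so the two definitions agree by the identity theorem. We obtain holomorphic families $\tH^\pm$ of $n$-dimensional subspaces on an open set $\Lambda\supset\CH$.

\begin{lem}\label{lembundles}
\begin{itemize}
\item[(i)] For every $\kappa\in\CH$, the form $Q_{\phi(0)}$ is negative definite on $\tH^+(\kappa)$ and positive definite on $\tH^-(\kappa)$.
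\item[(ii)] $\dim\big(\tH^\pm(0)\cap\{p=0\}\big)=m^\pm$.
\end{itemize}
\end{lem}
\begin{proof}
We treat $\tH^+$; the argument for $\tH^-$ is symmetric.

(i) Let $\eta$ solve \eqref{int} with $0\ne\eta(0)\in\tH^+(\kappa)$. By \eqref{mono} and $\phi'\neq0$, the function $Q_\phi(\eta)$ is strictly increasing. If $\kappa\ne0$, it tends to $0$ at $+\infty$, so $Q_{\phi(1)}(\eta(1))\le0$. By continuity of $\tH^+$ and of the flow of \eqref{int} in $\kappa$, this inequality also holds for $\kappa=0$. In both cases
\[
Q_{\phi(0)}(\eta(0))<Q_{\phi(1)}(\eta(1))\le0 .
\]

(ii) For $\kappa=0$, each $\eta=(0,w)$ is a constant solution of both \eqref{int} and the limiting system. Write $\eta=\Phi^+_0(x)z$. Lemma \ref{lemconj} gives $e^{x\tA^+_0}z\to\eta$, that is, $e^{x\tA^+_0}(z-\eta)\to0$ as $x\to+\infty$. So $z-\eta$ lies in the stable subspace of $\tA^+_0$, hence in $\Sigma^+(0)$. Therefore
\[
\eta\in\tH^+(0)\iff z\in\Sigma^+(0)\iff\eta\in\Sigma^+(0).\qedhere
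\]
\end{proof}

\subsection{The Evans function}
Definiteness is an open condition, so after shrinking $\Lambda$ we may assume that Lemma \ref{lembundles}(i) holds on all of $\Lambda$. Then $\tH^-(\kappa)\cap\tH^+(\kappa)=\{0\}$ for $\kappa\in\Lambda$. Moreover, $\eta\mapsto b$ maps $\tH^+(\kappa)$ isomorphically onto $\CC^n$, and $\eta\mapsto a$ does the same for $\tH^-(\kappa)$. Pulling back constant bases of $\CC^n$ gives holomorphic bases
\[
\eta^\pm_j(\kappa)=(p^\pm_j(\kappa),w^\pm_j(\kappa)),\qquad j=1,\dots,n,
\]
of $\tH^\pm$ on $\Lambda$, and
\[
\tilde\EE(\kappa):=\det(\eta^-_1,\dots,\eta^-_n,\eta^+_1,\dots,\eta^+_n)\neq0\qquad\text{for all }\kappa\in\Lambda .
\]
By Lemma \ref{lembundles}(ii) we can choose the constant bases so that the vectors $\eta^\pm_j(0)$ with $j\le m^\pm$ span $\tH^\pm(0)\cap\{p=0\}$.

To return to the variables $(p,q)=(p,\kappa w)$, put
\[
\xi^\pm_j=\begin{cases}(\kappa^{-1}p^\pm_j,\;w^\pm_j),& j\le m^\pm,\\[2pt] (p^\pm_j,\;\kappa w^\pm_j),& j>m^\pm.\end{cases}
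\]
These vectors are holomorphic on $\Lambda$, since $p_j^\pm(0)=0$ for $j\le m^\pm$. For $\kappa\ne0$ they are non-zero multiples of $\operatorname{diag}(I,\kappa I)\eta_j^\pm$. So for each sign they are linearly independent, and they span $\EH^\pm(\kappa)$ when $\kappa\in\CH\setminus\{0\}$.

They remain independent at $\kappa=0$. Indeed, by the choice of bases, the $w^\pm_j(0)$ with $j\le m^\pm$ are independent, and so are the $p^\pm_j(0)$ with $j>m^\pm$. In a vanishing linear combination of the $\xi_j^\pm(0)$, the second component therefore forces the coefficients with $j\le m^\pm$ to vanish, and the first component then forces the others to vanish.

Hence the $\xi^\pm_j$ span holomorphic extensions of $\EH^\pm$ to $\Lambda$. As $m^++m^-=n-1$, the associated Evans function is
\[
\EE(\kappa)=\det(\xi^-_1,\dots,\xi^-_n,\xi^+_1,\dots,\xi^+_n)=\kappa^{\,n-m^+-m^-}\tilde\EE(\kappa)=\kappa\,\tilde\EE(\kappa).
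\]
Since $\tilde\EE$ has no zeros, the only zero of $\EE$ in $\Lambda$ is $\kappa=0$, and $\EE'(0)=\tilde\EE(0)\ne0$. This proves Theorem \ref{main}.\qed

\begin{rem}
The analysis in \cite{B24} also shows that the rescaled Evans functions of $\phi_\varepsilon$ converge to that of Burgers' equation as $\varepsilon\to0$. This additional information is not part of the stability theorem, and the argument above neither uses nor reproves it.
\end{rem}

\end{document}
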